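# Formal smoothness, $p$-bases, and lifting along bounded nil ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Datta and Olander proved that a map of $\mathbf F_p$-algebras lifts uniquely along bounded nil ideals if and only if its relative Frobenius is an isomorphism. For Noetherian $\mathbf F_p$-algebras they showed that this is equivalent to being formally étale. We extend their criterion to all rings, and their Noetherian theorem to formally smooth maps in every characteristic. The main step is the existence of $p$-bases: a formally smooth map of Noetherian $\mathbf F_p$-algebras has $p$-bases Zariski locally. It has a global $p$-basis if the target has connected spectrum and the relative Frobenius is not finite.

## 1. Introduction

All rings are commutative. An ideal $I$ is *bounded nil* if there is an $m\ge1$ with $a^m=0$ for all $a\in I$. A ring map $\varphi\colon R\to S$ is *b-nil formally smooth* (resp. *unramified*, *étale*) if, for every $R$-algebra $A$ and bounded nil ideal $I\subset A$, each $R$-algebra map $S\to A/I$ has at least one (resp. at most one, exactly one) lift to $A$. These conditions go back to Berthelot and Morrow; see [DO, CDOS]. Allowing only square-zero ideals gives the usual formal properties, always taken for the discrete topology.

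In characteristic $p$ we write $F_\varphi=F_{S/R}\colon S^{(p)}=F_*R\otimes_RS\to S$ for the relative Frobenius. An extension $B\subset S$ of $\mathbf F_p$-algebras has *exponent one* if $S^p\subset B$. A family $(x_i)$ in $S$ is then

- *$p$-independent* if its monomials with all exponents less than $p$ are $B$-linearly independent;
- a *$p$-basis* if these monomials form a $B$-basis of $S$;
- a *differential basis* if $(dx_i)$ is an $S$-basis of $\Omega_{S/B}$.

### Previous results

Let $\varphi\colon R\to S$ be a map of $\mathbf F_p$-algebras.

The main theorem of Datta–Olander [DO, Theorem 1.3] says that $\varphi$ is b-nil formally étale if and only if $F_\varphi$ is an isomorphism. They also characterize b-nil formal smoothness by a retraction property, recalled in (K5) below. Carvajal-Rojas, Datta, Olander and Stäbler [CDOS, Theorem 1.1] later proved that $\varphi$ is b-nil formally unramified if and only if $F_\varphi$ is an epimorphism.

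For Noetherian $R$ and $S$, formally étale implies b-nil formally étale [DO, Theorem 1.7]. Analogous results for unramified maps are in [CDOS]. For smooth maps the implication was known when $F_\varphi$ is finitely presented [DO, Theorem 1.5], and in special cases such as field extensions and adic completions [DO].

For a formally smooth map of Noetherian rings with finite relative Frobenius, $p$-bases exist locally; see [CS, §2]. Without that finiteness, Tyc and André showed that a differential basis, if there is one, is a $p$-basis; see (K2). Abad [Ab], building on Kimura–Niitsuma [KN], constructed absolute $p$-bases locally on regular varieties over any field. He posed the problem of determining all schemes that locally have absolute $p$-bases [Ab, end of §4].

### New results

**Theorem A.** *A map $\varphi\colon R\to S$ of Noetherian rings, of any characteristic, is b-nil formally smooth (resp. unramified, étale) if and only if it is formally smooth (resp. unramified, étale).*

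*If $R$ and $S$ are Noetherian $\mathbf F_p$-algebras, the following are equivalent.*

1. *$\varphi$ is formally smooth.*
2. *$\varphi$ is b-nil formally smooth.*
3. *$\operatorname{Spec}S$ is covered by open sets $\operatorname{Spec}S_a$ for which $R\to S_a$ factors through a polynomial ring $P=R[X_i:i\in I]$ with $F_{S_a/P}$ an isomorphism.*

*If these hold, $\operatorname{Spec}S$ is connected and $F_\varphi$ is not finite, then one can take $a=1$ in (3).*

The core of the proof is a nonlinear analogue of Bass's theorem that big projective modules are free.

**Theorem B.** *Let $B\subset S$ be an exponent one extension of Noetherian rings.*

1. *If $\Omega_{S/B}$ is free of infinite rank, then $S$ has a $p$-basis over $B$.*
2. *$S$ has $p$-bases over $B$ Zariski locally if and only if $\Omega_{S/B}$ is projective.*

Part (1) fails in finite rank [Ty, p. 392]. Part (2) solves Abad's problem for locally Noetherian schemes (Corollary 5.3).

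The third theorem has no finiteness or characteristic hypothesis. For an $\mathbf F_p$-algebra $S$ and a set $\Lambda$, put
$$S\langle\Lambda\rangle=S[z_\lambda:\lambda\in\Lambda]/(z_\lambda^p:\lambda\in\Lambda).$$

**Theorem C.** *Let $\varphi\colon R\to S$ be any ring map. For each prime $p$ let $\varphi_p\colon R/pR\to S/pS$ be its reduction.*

1. *$\varphi$ is b-nil formally étale if and only if it is formally étale and every $F_{\varphi_p}$ is an isomorphism.*
2. *$\varphi$ is b-nil formally unramified if and only if it is formally unramified and every $F_{\varphi_p}$ is an epimorphism.*
3. *$\varphi$ is b-nil formally smooth if and only if it is formally smooth and, for every $p$, the map $F_{\varphi_p}$ is injective and $(S/pS)\langle\Lambda\rangle$ has a $p$-basis over $\operatorname{im}F_{\varphi_p}$ for some set $\Lambda$.*

Parts (1) and (2) extend the main theorems of [DO] and [CDOS] by an elementary reduction to characteristic $p$. Part (3) is new already for $\mathbf F_p$-algebras, where it replaces the retraction of [DO] by a tensor product decomposition.

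## 2. Results used

**(K1)** (Grothendieck, Radu, André; see [DO, Theorem 2.1].) If $R\to S$ is a formally smooth map of Noetherian $\mathbf F_p$-algebras, then $F_{S/R}$ is faithfully flat. In particular it is injective and $S^{(p)}$ is Noetherian.

**(K2)** ([Ty], [An, Proposition 58]; see [MP, Theorem 11.5].) In an exponent one extension $B\subset S$ with both rings Noetherian, every differential basis is a $p$-basis. The converse is elementary and needs no Noetherian hypothesis.

**(K3)** (Bass [Ba, Corollary 4.5].) Over a Noetherian ring with connected spectrum, a projective module that is not finitely generated is free.

**(K4)** A map $R\to S$ is formally smooth if and only if $H_1(L_{S/R})=0$ and $\Omega_{S/R}$ is projective [St, Tag 031J]. Projectivity is Zariski local, by Raynaud–Gruson [St, Tag 05A9]. Hence formal smoothness is Zariski local on $\operatorname{Spec}S$.

**(K5)** ([DO, Theorem 1.4].) A map $R\to S$ of $\mathbf F_p$-algebras is b-nil formally smooth if and only if $F_{S/R}$ is injective and $S$ is an $S^{(p)}$-algebra retract of an exponent one extension of $S^{(p)}$ that has a $p$-basis.

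In [DO] this extension is written as $S^{(p)}[T_i]/(T_i^p-1\otimes f_i)$. The two formulations agree. Indeed, if a member $t_i$ of the $p$-basis maps to $f_i\in S$, then injectivity of $F_{S/R}$ forces $t_i^p=1\otimes f_i$.

**(K6)** ([DO, Theorem 1.5].) A formally smooth map of $\mathbf F_p$-algebras with finitely presented relative Frobenius is b-nil formally smooth.

We also use the étale and unramified criteria [DO, Theorem 1.3] and [CDOS, Theorem 1.1] stated in the introduction.

## 3. Existence of $p$-bases

In this section $B\subset S$ is an exponent one extension of nonzero Noetherian rings, and $\Omega=\Omega_{S/B}$. Elements of an $S$-module $Q$ are *independent at* a prime $\mathfrak r$ if their images in $Q\otimes_S\kappa(\mathfrak r)$ are linearly independent.

For a family $x=(x_i)$ in $S$, possibly infinite, put
$$Q_x=\Omega\Big/\sum_i S\,dx_i=\Omega_{S/B[x]}.$$
Call $x$ *admissible* if the $dx_i$ are $S$-linearly independent and $Q_x$ is free of infinite rank. We prove the following stronger form of Theorem B(1).

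**Theorem 3.1.** *Every admissible family extends to a differential basis.*

In the next two lemmas $x$ is admissible, and differentials are taken in $Q=Q_x$.

**Lemma 3.2.** *If $y=(y_1,\dots,y_n)$ and the $dy_j$ are independent at every prime, then $(x,y)$ is admissible.*

*Proof.* Write $Q=L\oplus L'$, where $L$ is finite free and contains the $dy_j$, and $L'$ is free of infinite rank. The map $dy\colon S^n\to L$ is injective on all fibres, hence split injective. Let $N$ be its cokernel. Since $L'\cong S^n\oplus L'$, we have
$$Q_{(x,y)}=N\oplus L'\cong N\oplus S^n\oplus L'\cong L\oplus L'. \qquad\square$$

The next lemma is a general position argument in the spirit of [Ba], adapted to exact forms.

**Lemma 3.3.** *Let $a\in B$, and let $\omega_1,\dots,\omega_m\in Q$ be independent at every point of $D(a)\subset\operatorname{Spec}S$. For each $v\in S$ there is $v'\in v+aS$ such that $\omega_1,\dots,\omega_m,dv'$ are independent at every point of $D(a)$.*

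*Proof.* For $v'\in v+aS$, let $Z(v')\subset D(a)$ be the set where independence fails. It is defined by minors, so it is closed in the Noetherian space $D(a)$. Choose $v'$ with $Z(v')$ minimal, and suppose that $Z(v')$ contains a prime $\mathfrak r$.

Since $Q$ is free of infinite rank, some coordinate projection $\lambda\colon Q\twoheadrightarrow S$ kills $\omega_1,\dots,\omega_m$ and $dv'$. Exact forms generate $Q$, so there is $u\in S$ with $c=\lambda(du)\notin\mathfrak r$. Put $v''=v'+ac^pu$. Then
$$dv''=dv'+ac^p\,du,\qquad \lambda(dv'')=ac^{p+1}.$$
The second identity shows that $\omega_1,\dots,\omega_m,dv''$ are independent on $D(ac)$. The first shows that $dv''$ and $dv'$ have the same image in every fibre over $V(c)$. Hence $Z(v'')=Z(v')\cap V(c)$. This set omits $\mathfrak r$, which contradicts minimality. $\square$

### Proof of Theorem 3.1

We use Noetherian induction. Thus we may assume that the theorem holds, for all admissible families, in every extension $B/(\mathfrak a\cap B)\subset S/\mathfrak a$ with $0\ne\mathfrak a\subsetneq S$.

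**Claim.** *Let $x$ be any admissible family and let $h\in S$. There is a finite family $u$ such that $(x,u)$ is admissible and $dh=0$ in $Q_{(x,u)}$.*

We find suitable coordinates on an open set $D(b)$ and on a thickening of $V(b)$, and then combine them. The combination is modelled on the Newton step in Tougeron's implicit function theorem. The error term, however, is absorbed into unused coordinates, so no henselization is needed. All differentials in the proof of the Claim are taken in $Q=Q_x$.

*Step 1: generic coordinates.* Let $\mathfrak q$ be a minimal prime of $S$. Choose elements of $S$ whose differentials form a basis of $Q\otimes\kappa(\mathfrak q)$. These differentials generate $Q_{\mathfrak q}$, because $\mathfrak qS_{\mathfrak q}$ is nilpotent. So there are $f_1,\dots,f_r\in S$, with $r\ge1$, and $s\notin\mathfrak q$ such that the $df_i$ are independent at $\mathfrak q$ and $s\,dh\in\sum_iS\,df_i$.

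Express the $df_i$ in a basis of $Q$. Some $r\times r$ minor $\Delta$ of the coefficient matrix lies outside $\mathfrak q$. By Cramer's rule there are linear forms $\lambda_j\colon Q\to S$ with $\lambda_j(df_i)=\Delta\delta_{ij}$.

Put $b=(s\Delta)^{pN}$ with $N$ large. Then $b\in B$, the element $b$ is not nilpotent, and:

- (i) $b\,dh\in\sum_iS\,df_i$;
- (ii) there are $B[x]$-derivations $\partial_1,\dots,\partial_r\colon S\to S$ with $\partial_jf_i=b\,\delta_{ij}$;
- (iii) $\operatorname{Ann}_S(b)=\operatorname{Ann}_S(b^2)$.

By (ii), the $df_i$ are independent on $D(b)$. If $b$ is a unit, then $u=(f_1,\dots,f_r)$ works, by (i) and Lemma 3.2. Assume from now on that $b$ is not a unit.

*Step 2: coordinates modulo $b^4$.* Let $\bar S=S/b^4S$, and let $\bar B$ be the image of $B$ in $\bar S$. Since $b\in B$, we have $\Omega_{\bar S/\bar B}=\Omega/b^4\Omega$. The surjection $\Omega\to Q$ splits, so the image $\bar x$ of $x$ is admissible.

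By induction and (K2), $\bar x$ extends to a $p$-basis $(\bar x,\bar\Gamma)$ of $\bar S$ over $\bar B$. The family $d\bar\Gamma$ is a basis of $Q/b^4Q$, so $\bar\Gamma$ is infinite. Lift it to a family $\Gamma$ in $S$.

Choose distinct members $y_1,\dots,y_n$ of $\Gamma$ such that
$$h,f_1,\dots,f_r\in B[x,y]+b^4S. \tag{3.1}$$
Choose $r$ further distinct members $z_1,\dots,z_r$ of $\Gamma$. Then the family $(dy,dz)$ is independent at every point of $V(b)$.

Regard $f,y,z$ as column vectors. By (3.1) there is $g\in B[x][Y_1,\dots,Y_n]^r$ with $f\equiv g(y)\pmod{b^4}$. Define matrices over $S$ by
$$G=\Big(\frac{\partial g_i}{\partial Y_k}(y)\Big)_{i,k}\quad(r\times n),\qquad M=(\partial_jy_k)_{k,j}\quad(n\times r).$$
The $\partial_j$ kill $B[x]$, and in particular preserve $b^4S$. Applying them to $f\equiv g(y)$ and using (ii) gives
$$GM\equiv b\,\mathrm{Id}_r\pmod{b^4}. \tag{3.2}$$

*Step 3: combining the two.* Apply Lemma 3.3 with $a=b^4$ successively to the $n$ entries of $y+b^2Mz$, starting from the forms $df_1,\dots,df_r$. We obtain $y'\in S^n$ such that
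$$y'\equiv y+b^2Mz\pmod{b^4}$$
and $(df,dy')$ is independent at every point of $D(b)$.

Since $y'-y\in b^2S^n$, Taylor expansion and (3.2) give
$$g(y')\equiv g(y)+b^2GMz\equiv f+b^3z\pmod{b^4}.$$
Write $g(y')=f+b^3z+b^4w$ with $w\in S^r$, and put $z'=z+bw$. Then we have the exact identity
$$f=g(y')-b^3z'. \tag{3.3}$$

We check that the $n+r$ forms $(dy',dz')$ are independent at every prime $\mathfrak r$.

- If $b\in\mathfrak r$, they have the same images in $Q\otimes\kappa(\mathfrak r)$ as $(dy,dz)$, because $db=0$. These are independent by Step 2.
- If $b\notin\mathfrak r$, differentiating (3.3) shows that their span in $Q\otimes\kappa(\mathfrak r)$ contains the $n+r$ independent vectors $(df,dy')$.

Put $u=(y',z')$. By Lemma 3.2, $(x,u)$ is admissible, so $Q'=Q_{(x,u)}$ is free.

By (3.3), every $df_i$ vanishes in $Q'$. Hence $b\,dh=0$ in $Q'$, by (i). On the other hand, (3.1) gives $h\in B[x,y']+bS$, so $dh=b\eta$ for some $\eta\in Q'$. Then $b^2\eta=0$. Since $Q'$ is free, (iii) gives $dh=b\eta=0$. This proves the Claim.

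Every element of $\Omega$ is a finite linear combination of exact forms. Iterating the Claim therefore gives:

$(*)$ *For every admissible $x$ and every finite subset of $Q_x$, there is a finite family $u$ such that $(x,u)$ is admissible and the subset lies in the span of $du$.*

*Step 4: exhaustion.* This is a dévissage in the style of Kaplansky. Fix an admissible $x$ and a basis $(e_i)_{i<\mu}$ of $Q=Q_x$, where $\mu$ is an infinite cardinal. It suffices to find a family $y$ such that $dy$ is a basis of $Q$.

If $\mu$ is countable, apply $(*)$ successively to $e_0,e_1,\dots$ and take the union of the resulting families.

Suppose $\mu$ is uncountable. For $E\subset\mu$, let $Q[E]$ be the span of the $e_i$ with $i\in E$. For $\alpha\le\mu$ we construct increasing sets $E_\alpha\subset\mu$ and increasing families $y_\alpha$ such that
$$dy_\alpha\text{ is a basis of }Q[E_\alpha],\qquad \{i:i<\alpha\}\subset E_\alpha,\qquad |E_\alpha|\le|\alpha|+\aleph_0 .$$
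Start with the empty set and the empty family, and take unions at limit ordinals.

Suppose stage $\alpha<\mu$ has been constructed. Since $|E_\alpha|<\mu$, the family $(x,y_\alpha)$ is admissible. Its quotient module $Q/Q[E_\alpha]$ is free on the $e_i$ with $i\notin E_\alpha$.

Put $J_0=\{\alpha\}\setminus E_\alpha$. Using $(*)$, choose alternately finite families $u_0\subset u_1\subset\cdots$ and finite sets $J_0\subset J_1\subset\cdots\subset\mu\setminus E_\alpha$ so that each $(x,y_\alpha,u_k)$ is admissible and
$$\operatorname{span}(e_i:i\in J_k)\subset\operatorname{span}(du_k)\subset\operatorname{span}(e_i:i\in J_{k+1})\quad\text{in }Q/Q[E_\alpha].$$
Then $E_{\alpha+1}=E_\alpha\cup\bigcup_kJ_k$ and $y_{\alpha+1}=y_\alpha\cup\bigcup_ku_k$ have the required properties. Finally, $dy_\mu$ is a basis of $Q$. $\square$

### Proof of Theorem B

For (1), apply Theorem 3.1 to the empty family, and then apply (K2).

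For (2), first note that $S_a=S_{a^p}$, so every principal open subset of $\operatorname{Spec}S$ is defined by an element of $B$. If $p$-bases exist locally, then $\Omega$ is locally free, hence projective by (K4).

Conversely, suppose $\Omega$ is projective. We may assume that $\operatorname{Spec}S$ is connected. If $\Omega$ is not finitely generated, it is free by (K3), and (1) gives a global $p$-basis. If $\Omega$ is finitely generated, choose at a given prime elements of $S$ whose differentials form a basis of the fibre of $\Omega$. They form a finite differential basis on a neighbourhood of that prime, hence a finite $p$-basis there by (K2). $\square$

## 4. Arbitrary rings

### Reduction to characteristic $p$

**Proposition 4.1.** *Let $\mathsf P$ be one of "smooth", "unramified", "étale". A ring map $\varphi$ is b-nil formally $\mathsf P$ if and only if it is formally $\mathsf P$ and every $\varphi_p$ is b-nil formally $\mathsf P$.*

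*Proof.* Necessity holds because square-zero ideals are bounded nil and the lifting properties are stable under base change.

For sufficiency, let $I\subset A$ satisfy $a^m=0$ for all $a\in I$. The polarization identity
$$m!\,a_1\cdots a_m=\sum_{J\subset\{1,\dots,m\}}(-1)^{m-|J|}\Big(\sum_{j\in J}a_j\Big)^m$$
shows that $m!\,I^m=0$. Write $m!=p_1\cdots p_l$ as a product of primes, and consider the chain
$$I\supset I^2\supset\dots\supset I^m\supset p_1I^m\supset p_1p_2I^m\supset\dots\supset m!\,I^m=0.$$
Existence and uniqueness of lifts can each be checked one step at a time along this chain. The steps down to $I^m$ are square-zero extensions, which are covered by hypothesis. So we may assume that $I$ is bounded nil and that $pI=0$ for a prime $p$.

Now $(I\cap pA)^2\subset pI=0$. After one more square-zero step we may therefore assume $I\cap pA=0$. In that case
$$A=A/I\times_{A/(I+pA)}A/pA .$$
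Hence the lifts of an $R$-algebra map $S\to A/I$ to $A$ correspond bijectively to the $R/pR$-algebra lifts of $S/pS\to A/(I+pA)$ to $A/pA$. The kernel of $A/pA\to A/(I+pA)$ is bounded nil, so the hypothesis on $\varphi_p$ applies. $\square$

### Retracts have $p$-bases after stabilization

Call an exponent one extension $S$ of $B$ a *$B$-retract* if there are an exponent one extension $A$ of $B$ with a $p$-basis $(t_i)_{i\in I}$ and $B$-algebra maps
$$S\xrightarrow{\ s\ }A\xrightarrow{\ \pi\ }S,\qquad \pi s=\mathrm{id}.$$
The following is a nonlinear version of the Eilenberg swindle. No ring in it is assumed Noetherian.

**Proposition 4.2.** *$S$ is a $B$-retract if and only if $S\langle\Lambda\rangle$ has a $p$-basis over $B$ for some set $\Lambda$.*

*Proof.* The condition is sufficient because $S$ is a retract of $S\langle\Lambda\rangle$. We prove necessity in three steps, writing $S\langle n\rangle$ for $S\langle\{1,\dots,n\}\rangle$.

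*Step 1. Let $S$ be a $B$-retract and $h\in S$. Then there are $n$ and a finite family $y$ in $S\langle n\rangle$, $p$-independent over $B$, such that $h\in B[y]$ and $S\langle n\rangle$ is a $B[y]$-retract.*

Write $s(h)=g(t_1,\dots,t_n)$, where $g$ is a polynomial over $B$. Put $f_i=\pi(t_i)$ for all $i\in I$, so that $f_i^p=t_i^p\in B$. For $1\le i\le n$ put $v_i=f_i+z_i\in S\langle n\rangle$. Since $v_i^p=t_i^p$, there is a $B$-algebra map $\pi'\colon A\to S\langle n\rangle$ that sends $t_i$ to $v_i$ for $1\le i\le n$ and every other $t_i$ to $f_i$.

Extend $\pi's\colon S\to S\langle n\rangle$ to an endomorphism $\sigma$ of $S\langle n\rangle$ by setting $\sigma(z_i)=z_i$. Let $\mathfrak z=(z_1,\dots,z_n)$, a nilpotent ideal. Then $\sigma-\mathrm{id}$ maps $\mathfrak z^j$ into $\mathfrak z^{j+1}$ for all $j\ge0$. So $\sigma$ is a $B$-algebra automorphism, and $\sigma(h)=g(v)\in B[v]$.

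The change of variables $V_i=f_i+z_i$ gives
$$S\langle n\rangle=S\otimes_BB[V_1,\dots,V_n]/(V_i^p-f_i^p).$$
Hence $v$ is $p$-independent over $B$, and $S\langle n\rangle=S\otimes_BB[v]$ is a $B[v]$-retract by base change. Take $y=\sigma^{-1}(v)$.

*Step 2. If $S$ is a $B$-retract that is countably generated as a $B$-algebra, then $S\langle\mathbf N\rangle$ has a $p$-basis over $B$.*

Let $h_1,h_2,\dots$ generate $S\langle\mathbf N\rangle$ as a $B$-algebra. Suppose we have a finite $p$-independent family $y$ in $S\langle n\rangle$ such that $h_1,\dots,h_{k-1}\in B[y]$ and $S\langle n\rangle$ is a $B[y]$-retract. These properties persist when $n$ is increased, so we may assume $h_k\in S\langle n\rangle$. Step 1, applied over $B[y]$, enlarges $n$ and $y$ so that the same properties hold and $h_k\in B[y]$. The union of these families is $p$-independent and generates $S\langle\mathbf N\rangle$.

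*Step 3. The general case.*

For $J\subset I$ put $A_J=B[t_j:j\in J]$. Call $J$ *closed* if $s\pi(A_J)\subset A_J$. Unions of closed sets are closed. Each $s\pi(t_i)$ involves only finitely many $t_j$, so every element of $I$ lies in a countable closed set. Thus $I$ is the union of a continuous well-ordered chain of closed sets $I_\alpha$, with $I_0=\varnothing$ and each $I_{\alpha+1}\setminus I_\alpha$ countable.

Put $S_\alpha=\pi(A_{I_\alpha})$, so that $s(S_\alpha)\subset A_{I_\alpha}$. The algebra
$$A'=A_{I_{\alpha+1}}\otimes_{A_{I_\alpha},\,\pi}S_\alpha$$
has a countable $p$-basis over $S_\alpha$. Consider the ring map $S_{\alpha+1}\to A'$ given by $u\mapsto s(u)\otimes1$. It is $S_\alpha$-linear, since $s(u)\otimes1=1\otimes u$ for $u\in S_\alpha$. It is a section of the map $A'\to S_{\alpha+1}$ induced by $\pi$. So $S_{\alpha+1}$ is a countably generated $S_\alpha$-retract.

Choose pairwise disjoint copies $\Lambda_\alpha$ of $\mathbf N$, and put $\Lambda_{<\alpha}=\bigcup_{\beta<\alpha}\Lambda_\beta$. By Step 2, $S_{\alpha+1}\langle\Lambda_\alpha\rangle$ has a $p$-basis $\Gamma_\alpha$ over $S_\alpha$. By base change, $\Gamma_\alpha$ is also a $p$-basis of $S_{\alpha+1}\langle\Lambda_{<\alpha+1}\rangle$ over $S_\alpha\langle\Lambda_{<\alpha}\rangle$. These rings form a continuous chain starting at $B$. By transfinite induction, $\bigcup_\alpha\Gamma_\alpha$ is a $p$-basis of $S\langle\bigcup_\alpha\Lambda_\alpha\rangle$ over $B$. $\square$

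### Proof of Theorem C

Apply Proposition 4.1. Part (1) then follows from [DO, Theorem 1.3], part (2) from [CDOS, Theorem 1.1], and part (3) from (K5) and Proposition 4.2. $\square$

## 5. Noetherian rings

For the unramified part of Theorem A we use the following lemma. It is known when $B$ is also Noetherian; see [CDOS].

**Lemma 5.1.** *Let $B\subset S$ have exponent one, with $S$ Noetherian and $\Omega_{S/B}=0$. Then $B\to S$ is an epimorphism.*

*Proof.* We must show that $J=\ker(S\otimes_BS\to S)$ is zero. We have $J=J^2$ because $\Omega_{S/B}=0$. By Noetherian induction, assume that $S\ne0$ and that the lemma holds for all proper quotients of $S$. Since $S\otimes_BS=S\oplus J$ as $B$-modules, the lemma for $S/bS$ gives $J=bJ$ for every nonzero $b\in B$.

Let $\mathfrak q$ be a minimal prime of $S$, and let $\mathfrak p=\mathfrak q\cap B$. Then $S_{\mathfrak p}=S_{\mathfrak q}$ is Artinian local. The extension $\kappa(\mathfrak p)\subset\kappa(\mathfrak q)$ has exponent one and no nonzero differentials, so it is trivial. The Artinian local $\kappa(\mathfrak p)$-algebra $S_{\mathfrak p}/\mathfrak pS_{\mathfrak p}$ therefore has zero cotangent space, and so equals $\kappa(\mathfrak p)$. As $\mathfrak pS_{\mathfrak p}$ is nilpotent, it follows that $S_{\mathfrak p}=B_{\mathfrak p}$. Hence $J_{\mathfrak p}=0$.

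So each $u\in J$ is killed by some $b\in B\setminus\mathfrak p$, and then $uJ=ubJ=0$. Thus $J=J^2=0$. $\square$

### Proof of Theorem A

First let $R$ and $S$ be Noetherian $\mathbf F_p$-algebras. Put $B=\operatorname{im}F_\varphi$, so that $\Omega_{S/R}=\Omega_{S/B}$. For a family $(x_i)$ in $S$, the relative Frobenius of the map $R[X_i]\to S$, $X_i\mapsto x_i$, is
$$S^{(p)}[T_i]/(T_i^p-1\otimes x_i)\longrightarrow S,\qquad T_i\mapsto x_i. \tag{5.1}$$
It is an isomorphism exactly when $F_\varphi$ is injective and $(x_i)$ is a $p$-basis of $S$ over $B$.

Clearly (2) implies (1). If (3) holds, each $R\to S_a$ is formally smooth by [DO, Theorem 1.3], and (1) follows from (K4).

Now assume (1). Idempotents lift modulo nil ideals, so a finite product of b-nil formally smooth $R$-algebras is b-nil formally smooth. We may therefore assume that $\operatorname{Spec}S$ is connected. By (K1), $F_\varphi$ is injective and $B$ is Noetherian. By (K4), $\Omega_{S/B}$ is projective. Theorem B(2) and (5.1) give (3). To prove (2) and the final assertion, we distinguish two cases.

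- Suppose $\Omega_{S/B}$ is finitely generated. Then the local $p$-bases are finite, so $F_\varphi$ is finite and finitely presented. Now (K6) gives (2).
- Suppose $\Omega_{S/B}$ is not finitely generated. By (K3) and Theorem B(1), $S$ has a global $p$-basis over $B$. So (3) holds with $a=1$, and (K5) gives (2).

Finally, let $\varphi$ be any map of Noetherian rings. If $\varphi$ is formally smooth, then so is each $\varphi_p$, and we have just shown that $\varphi_p$ is b-nil formally smooth. If $\varphi$ is formally unramified, then each $\varphi_p$ is b-nil formally unramified, by Lemma 5.1 and [CDOS, Theorem 1.1]. In both cases Proposition 4.1 finishes the proof. The étale case is the conjunction of the two. $\square$

**Corollary 5.2.** *If $R\to S$ is a formally smooth map of Noetherian $\mathbf F_p$-algebras, then $S$ is a projective $S^{(p)}$-module. If moreover $S$ is local, then $S$ has a $p$-basis over $S^{(p)}$.*

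*Proof.* The first assertion follows from Theorem A and (K5). For the second, use condition (3) and (5.1) on an open set containing the closed point. $\square$

An *absolute $p$-basis* of $S$ is a $p$-basis over $S^p$.

**Corollary 5.3.**

1. *A locally Noetherian $\mathbf F_p$-scheme $X$ is covered by affine open sets with absolute $p$-bases if and only if $\Omega_{X/\mathbf F_p}$ is locally projective. For reduced $X$, this holds if and only if $X$ is formally smooth over $\mathbf F_p$.*
2. *Let $k$ be a field of characteristic $p$ with $[k:k^p]=\infty$. Every regular domain $S$ of finite type over $k$ has a global absolute $p$-basis.*

*Proof.* (1) If $S$ is Noetherian, so is its homomorphic image $S^p$. The first assertion is therefore Theorem B(2). If $S$ is reduced, its Frobenius is injective, and the second assertion follows from Theorem A and (5.1).

(2) By the main theorem of [Ab], $S$ has absolute $p$-bases locally, so $\Omega_{S/\mathbf F_p}$ is projective. Write $S$ as a quotient of $k[X_1,\dots,X_n]$. The conormal sequence presents $\Omega_{S/\mathbf F_p}$ as a free module of infinite rank modulo a finitely generated submodule, so it is not finitely generated. Apply (K3) and Theorem B(1). $\square$

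## 6. Limits of the results

The smooth and étale cases of Theorem A need both rings to be Noetherian. This is shown by the examples in [DO, §3.2], which have source or target $\mathbf F_p$. We give two further examples.

**Example 6.1 (the converse of Corollary 5.2 fails).** Let $S$ be the localization of $\mathbf F_p(x)[y_i,z_i:i\ge1]$ at the complement of the union of the primes $\mathfrak p_i=(y_i,z_i)$. It is Noetherian by Nagata's argument [Na, Appendix, Example 1], which applies to blocks of variables of any finite sizes.

The elements $c_i=x-y_iz_i$ are algebraically independent over $\mathbf F_p$ modulo each $\mathfrak p_j$. Hence $S$ contains the field $k=\mathbf F_p(c_1,c_2,\dots)$.

In $\Omega_{S/k}$ we have $dx=y_i\,dz_i+z_i\,dy_i\in\mathfrak p_i\Omega_{S/k}$ for all $i$. But $dx\ne0$, as is shown by the $k$-derivation of $\operatorname{Frac}S$ with $x\mapsto1$, $y_i\mapsto1/z_i$ and $z_i\mapsto0$. Since $\bigcap_i\mathfrak p_iS=0$, the module $\Omega_{S/k}$ is not projective. So $k\to S$ is not formally smooth.

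Nevertheless $S$ is projective over $S^{(p)}$. To see this, put
$$A_n=k[x,y_1,z_1,\dots,y_n,z_n]/(y_iz_i-x+c_i:i\le n),\qquad A=\varinjlim A_n .$$
Then $S$ is a localization of $A$. Each $A_n$ is smooth over $k$ because the $c_i$ are distinct. So the modules $M_n=A^{(p)}\otimes_{A_n^{(p)}}A_n$ are finite projective over $A^{(p)}$, and their colimit is $A$.

The map $M_n\to M_{n+1}$ is a base change of $F_{A_{n+1}/A_n}$. Grade $A_{n+1}$ over $A_n$ by $\deg y_{n+1}=1$ and $\deg z_{n+1}=-1$. Then $F_{A_{n+1}/A_n}$ is the inclusion of the sum of the components of degree divisible by $p$, so it splits. Hence $A$ is a direct sum of projective $A^{(p)}$-modules. The claim for $S$ follows by localization.

**Example 6.2 (Theorem B(2) needs $B$ Noetherian).** Take variables $x_w$ indexed by the finite binary words $w$. Put
$$S=\mathbf F_p(x_w:w)[t]_{(t)},\qquad V=S^p[t],\qquad z_w=tx_w,\qquad y_w=x_w-tx_{w0}x_{w1},$$
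and let $B=V[y_w,z_w:w]$. In $\Omega_{S/B}$ we have $t\,dx_w=0$ for all $w$, and hence $dx_w=dy_w=0$. So $\Omega_{S/B}=0$.

Since $z_w=ty_w+z_{w0}z_{w1}$, the ring $B$ is the increasing union of the rings
$$B_n=V[\,y_w\ (|w|<n),\ z_w\ (|w|=n)\,].$$
The displayed generators are $p$-independent over $V$. Indeed, over $\operatorname{Frac}V$ they generate the same field as the equally numerous $p$-independent elements $x_w$ with $|w|\le n$.

Modulo $tB_n$ we have $z_\varnothing\equiv\prod_{|w|=n}z_w\not\equiv0$. Thus $x_\varnothing=z_\varnothing/t$ does not lie in $B$. So the discrete valuation ring $S$ has an empty differential basis over $B$, but no $p$-basis.

In particular (K2) fails for arbitrary subrings, although it is stated in that generality in [Ty]. We have used it only for Noetherian $B$.
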